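\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cff}{\mathcal F}
\newcommand{\cbb}{\mathcal B}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}
\title[Sharp John--Nirenberg inequality for BMO processes]{Sharp John--Nirenberg inequality and an exact Garnett--Jones formula for stochastic processes of bounded mean oscillation}
\author{Claude}
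\date{Autonomous unpublished manuscript}

\begin{abstract}
L\^e proved that a stochastic process of bounded mean oscillation (BMO) has exponential moments of every order $\lambda<1/(11\kappa)$, where $\kappa$ is its mean oscillation over short time intervals. We show that the optimal range is $\lambda<(\log2)/\kappa$. We also find the best tail bound at every level and the exact asymptotics of the best constants in the moment inequality. When all martingales of the filtration are continuous, we prove that the distance from any BMO process to the bounded processes is equal to $\log2$ divided by its critical exponent. For the distance from a martingale to the bounded martingales, the same identity holds with $2/e$ in place of $\log 2$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By the theorem of John and Nirenberg \cite{JN}, if $f$ is a function of bounded mean oscillation on $\R^d$ and $f_Q$ is its average over a cube $Q$, then the averages of $e^{\lambda|f-f_Q|}$ over $Q$ are uniformly bounded for small $\lambda>0$. Garnett and Jones \cite{GJ} proved that the reciprocal of the critical value of $\lambda$ is comparable to the BMO distance from $f$ to $L^\infty$. This paper determines the best constants in the versions of these two theorems for stochastic processes.

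Fix $\tau>0$ and a probability space with a complete, right-continuous filtration $(\cff_t)$. We write $\E_S$ and $\PP_S$ for conditioning on $\cff_S$. All processes are real valued, adapted, indexed by $[0,\tau]$ and right-continuous with left limits. We put $V_{0-}=V_0$ and
\[
V^*_{s,t}=\sup_{s\le u\le t}|V_u-V_s|.
\]
The following class goes back to Stroock and Varadhan \cite{StV} and to Geiss \cite{Ge}. The moduli with $q=1$ are those of L\^e \cite{Le}.

\begin{definition}
For $q\in[1,2]$ and $0\le s\le t\le\tau$, let
\[
\rho^{(q)}_{s,t}(V)=\sup_{s\le S\le T\le t}\big\|\E_S|V_T-V_{S-}|^q\big\|_\infty^{1/q},
\qquad
\kappa^{(q)}_{s,t}(V)=\lim_{h\downarrow0}\sup_{\substack{s\le u\le v\le t\\ v-u\le h}}\rho^{(q)}_{u,v}(V),
\]
where $S,T$ are stopping times. The superscript is omitted when $q=1$. We write $[V]_q=\rho^{(q)}_{0,\tau}(V)$ and call $V$ a \emph{BMO process} if $[V]_1<\infty$. Its \emph{critical exponent} is
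\[
\lambda(V)=\sup\Big\{\lambda\ge0:\ \sup_{s\le\tau}\big\|\E_se^{\lambda V^*_{s,\tau}}\big\|_\infty<\infty\Big\}.
\]
\end{definition}

A BMO process has bounded jumps, so $\lambda(V)$ does not change if increments are measured from $V_{s-}$. The main theorem of \cite{Le} (Theorem 2.3 there) states that, for integers $p\ge1$,
\begin{equation}\label{est.Le}
\E_r(V^*_{r,\tau})^p\le p!\,(11\rho_{r,\tau}(V))^p,
\qquad
\E_re^{\lambda V^*_{r,\tau}}<\infty\quad\text{if }\lambda\kappa_{r,\tau}(V)<\tfrac1{11}.
\end{equation}
Estimates of this kind are used in regularization by noise and in numerical analysis; see \cite{Le} and, for a recent instance, \cite{BLM}. Standard arguments raise the threshold $1/11$. The proof of \cite[Theorem 2.1]{Kaz} gives $1/4$, and iteration of Garsia's upcrossing lemma \cite[Lemma A.1]{Le} with steps of size $e\rho$ gives $1/e$. We know of no larger constant in the literature for general processes.

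The probabilistic Garnett--Jones theorem is known for martingales under the hypothesis
\begin{equation}\label{H}\tag{H}
\text{every $(\cff_t)$-martingale has a continuous version,}
\end{equation}
which holds for Brownian filtrations. It is due to Varopoulos \cite{Var} and \'Emery \cite{Em}. With the constants of \cite[Theorem 2.8]{Kaz}, it says that every BMO martingale satisfies
\begin{equation}\label{est.VE}
\frac1{4\lambda(V)}\le\inf_{\psi\in L^\infty}[V-\E_\cdot\psi]_1\le\frac4{\lambda(V)}.
\end{equation}
(There the exponent is defined through terminal values, which is equivalent by Doob's inequality.) The extension of \eqref{est.VE} to BMO processes is posed as an open problem in \cite{Le}.

The following process will turn out to be extremal.

\begin{example}\label{ex.walk}
Let $t_k=\tau(1-2^{-k})$. Let $f_0=0$ and let $f_1=\pm1$ with equal probabilities. Afterwards $(f_k)$ moves as a simple symmetric random walk, and it is frozen just after its first step towards the origin. Put $V_t=f_k$ on $[t_k,t_{k+1})$ and $V_\tau=f_\infty:=\lim f_k$, and use the completed natural filtration. Then $V$ is a martingale and $\PP(V^*_{0,\tau}=k)=2^{-k}$ for $k\ge1$. We check in Section \ref{sec:BMO} that $\rho_{0,\tau}(V)=\kappa_{0,\tau}(V)=1$.
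\end{example}

Our results fall into two groups.

\textbf{I.} We prove the sharp form of \eqref{est.Le}, for an arbitrary filtration (Theorems \ref{thm.JN} and \ref{thm.sharp}). The optimal threshold is $\log2$:
\[
\lambda(V)\ge\frac{\log2}{\kappa_{0,\tau}(V)}.
\]
If $\rho_{r,\tau}(V)\le1$, then for all integers $n\ge1$ and all $\theta\in[0,1)$,
\[
\PP_r(V^*_{r,\tau}\ge n+\theta)\le\frac{2^{1-n}}{1+\theta},
\]
and equality is attained for each $n$ and $\theta$. The best constant that can replace $p!\,11^p$ in \eqref{est.Le} is asymptotic to $p!/(\log2)^{p+1}$.

\textbf{II.} We solve the Garnett--Jones problem for processes under \eqref{H}, and the answer is an identity (Theorem \ref{thm.GJ}). For every BMO process,
\[
\inf_{G\text{ bounded}}[V-G]_1=\inf_{G\text{ bounded}}\kappa_{0,\tau}(V-G)=\frac{\log2}{\lambda(V)}.
\]
Thus the bound in \textbf{I}, optimized over bounded perturbations, gives the exact critical exponent of each process. We also show that both constants in \eqref{est.VE} can be replaced by $2/e$. Both identities have versions for every $q\in[1,2]$. Without \eqref{H}, the distance to the bounded processes need not be bounded by any multiple of $1/\lambda(V)$ (Example \ref{ex.fail}).

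\textit{Further literature.} For functions on an interval, the best John--Nirenberg exponent is $2/e$ for the $L^1$ oscillation, by Korenovskii \cite{Kor}; see also Lerner \cite{Ler}. The $L^2$ case was settled by Slavin and Vasyunin \cite{SV} and by Vasyunin and Volberg \cite{VV}. Slavin \cite{Sl} treated $1\le q\le2$ and deduced the sharp \emph{lower} bound for the distance to $L^\infty$. Os\k{e}kowski \cite{Os} proved sharp maximal inequalities for continuous martingales with bounded $L^2$ oscillation. In all these works the oscillation is measured from a mean. For a general process $V_{S-}$ need not be a conditional mean, which accounts for the smaller constant $\log2<2/e$. Weighted versions of \eqref{est.Le}, with threshold $e^{-3}$, are proved in \cite{Le2}.

\textit{Open problems.} We do not determine the best moment constant for a fixed $p$, nor the best constant in the estimate \eqref{est.vmo} for processes of vanishing mean oscillation (VMO). It would also be of interest to treat $q>2$ and to find a distance formula for filtrations with discontinuous martingales.

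Sections \ref{sec:BMO} and \ref{sec:dist} contain the results of \textbf{I} and \textbf{II}. Consequences for VMO processes and for integral functionals follow in Sections \ref{sec:VMO} and \ref{sec:app}. Two elementary lemmas are proved in the appendix.

\section{BMO processes}\label{sec:BMO}

For an integer $n\ge1$ and $\theta\in[0,1)$, put $\Psi(n+\theta)=2^{n-1}(1+\theta)$. This is the linear interpolation of $2^{x-1}$ between integers. In particular, $\Psi$ is continuous and $\Psi(x)\ge2^{x-1}$.

\begin{theorem}[Sharp John--Nirenberg inequality]\label{thm.JN}
Let $V$ be a BMO process, let $0\le r\le t\le\tau$, and let $\rho>0$ satisfy $\rho\ge\rho_{r,t}(V)$. Then, almost surely,
\begin{align}
\PP_r(V^*_{r,t}\ge x\rho)&\le1/\Psi(x)\le 2^{1-x}&&\text{for }x\ge1,\label{JN.tail}\\
\E_r(V^*_{r,t})^p&\le2\,\Gamma(p+1)\Big(\frac\rho{\log2}\Big)^p&&\text{for real }p>0,\label{JN.p}\\
\E_re^{\lambda V^*_{r,t}}&\le\frac1{\log2-\lambda\rho}&&\text{for }0<\lambda\rho<\log2.\label{JN.exp}
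\end{align}
Moreover,
\begin{equation}\label{JN.kappa}
\sup_{s\in[r,\tau]}\big\|\E_se^{\lambda V^*_{s,\tau}}\big\|_\infty<\infty\qquad\text{whenever }\lambda\kappa_{r,\tau}(V)<\log2.
\end{equation}
\end{theorem}

\begin{theorem}[Optimality]\label{thm.sharp}\leavevmode
\begin{enumerate}
\item[(i)] For each $x\ge1$ there is a martingale with $[V]_1=1$ and $\PP(V^*_{0,\tau}\ge x)=1/\Psi(x)$.
\item[(ii)] The martingale of Example \ref{ex.walk} satisfies $[V]_1=\kappa_{0,\tau}(V)=1$ and
\[
\E e^{\lambda V^*_{0,\tau}}\ge\frac1{\log2-\lambda}-\frac12\qquad(0<\lambda<\log2).
\]
In particular, \eqref{JN.kappa} can fail when $\lambda\kappa_{r,\tau}(V)=\log2$.
\item[(iii)] Let $C_p$ be the least constant such that $\E_r(V^*_{r,t})^p\le C_p\,\rho_{r,t}(V)^p$ for all filtrations, all BMO processes and all $r\le t$. Then
\[
C_p=(1+o(1))\frac{\Gamma(p+1)}{(\log2)^{p+1}}\qquad\text{as }p\to\infty.
\]
\end{enumerate}
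\end{theorem}

The proof in \cite{Le} first shows that the running maximum is BMO and then applies the energy inequality. Here we compare the terminal value directly with each level that the process has crossed, and integrate over the levels. Such an integration is familiar from Doob's inequality and from Garsia's work \cite{Gar}. The gain comes from keeping the two-sided deviation from each level: a single terminal value cannot be close to all the levels at once.

\begin{lemma}\label{lem.level}
Let $q\in[1,2]$, $r\in[0,\tau]$, and let $T$ be a stopping time with values in $[r,\tau]$. Suppose that $\E_S|V_T-V_{S-}|^q\le1$ for all stopping times $S$ with $r\le S\le T$. Put $\xi=|V_T-V_r|$ and $M=V^*_{r,T}$. Then $\E_r\xi^q\le1$ and, with $a^-=\max(-a,0)$,
\begin{equation}\label{est.level}
\E_r\big[(|\xi-a|^q-1)\1_{(M>a)}\big]\le(1+a^-)^q-1\qquad\text{for every real }a\ne0.
\end{equation}
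\end{lemma}

\begin{proof}
Let $r\le S\le T$ and $S_n=(S+1/n)\wedge T$. On $\{S<T\}$ we have $V_{S_n-}\to V_S$. Hence $|V_T-V_S|\le\liminf_n|V_T-V_{S_n-}|$ everywhere, and Fatou's lemma gives
\begin{equation}\label{est.right}
\E_S|V_T-V_S|^q\le1.
\end{equation}
In particular $\E_r\xi^q\le1$. For $a<0$, \eqref{est.level} follows from Minkowski's inequality.

Let $a>0$. Put $Z_u=|V_{u\wedge T}-V_r|$ for $u\ge r$, $\sigma=\inf\{u\ge r:Z_u>a\}$ and $S=\sigma\wedge T$. The event $\{M>a\}=\{\sigma\le T\}$ belongs to $\cff_S$. On this event $S>r$ and $Z_{S-}\le a\le Z_S$. So $a=\vartheta Z_{S-}+(1-\vartheta)Z_S$ for an $\cff_S$-measurable $\vartheta\in[0,1]$. By convexity and the triangle inequality,
\[
|\xi-a|^q\le\vartheta|V_T-V_{S-}|^q+(1-\vartheta)|V_T-V_S|^q.
\]
By the hypothesis and \eqref{est.right}, $\E_S|\xi-a|^q\le1$ on $\{M>a\}$. This proves \eqref{est.level}.
\end{proof}

The constants for general $q$ come from the convex function
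\begin{equation}\label{def.phi}
\varphi_q(a)=\int_0^\infty|a+y|^qe^{-y}\,dy,\qquad a\in\R.
\end{equation}
We put
\[
c_q=\min_{a\in\R}\varphi_q(a)^{1/q},\qquad\gamma_q=\varphi_q(-1)^{1/q}.
\]
By Lemma \ref{lem.phi}, $c_1=\log2$, $\gamma_1=2/e$ and $c_2=\gamma_2=1$.

\begin{proposition}\label{prop.exp}
Let $q\in[1,2]$.
\begin{enumerate}
\item[(a)] Let $r\le t$ and $\rho>0$. Suppose that $\E_S|V_t-V_{S-}|^q\le\rho^q$ for all stopping times $S$ with values in $[r,t]$. Then
\[
\E_re^{\lambda V^*_{r,t}}\le\frac{\varphi_q(\lambda\rho)-(\lambda\rho)^q}{c_q^q-(\lambda\rho)^q}\qquad\text{for }0<\lambda\rho<c_q.
\]
\item[(b)] If $\lambda>0$ and $\lambda\kappa^{(q)}_{r,\tau}(V)<c_q$, then $\sup_{s\in[r,\tau]}\|\E_se^{\lambda V^*_{s,\tau}}\|_\infty<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By scaling, take $\rho=1$. Apply Lemma \ref{lem.level} with $T=t$. Fix $R>0$ and write $M_R=M\wedge R$. Integrating \eqref{est.level} against $\lambda e^{\lambda a}da$ over $a<R$ gives
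\[
\E_r\int_{-\infty}^{M_R}(|\xi-a|^q-1)\lambda e^{\lambda a}\,da\le\lambda^{-q}\varphi_q(\lambda)-1.
\]
After the substitution $a=M_R-y/\lambda$, the integral on the left equals
\[
e^{\lambda M_R}\big(\lambda^{-q}\varphi_q(\lambda(\xi-M_R))-1\big),
\]
which is at least $e^{\lambda M_R}(\lambda^{-q}c_q^q-1)$. Now let $R\to\infty$.

(b) We concatenate short intervals, as in \cite[Proposition 2.7]{Le}. Choose $\rho>\kappa^{(q)}_{r,\tau}(V)$ with $\lambda\rho<c_q$. Then choose $n$ such that $\rho^{(q)}_{u,v}(V)\le\rho$ whenever $[u,v]\subset[r,\tau]$ has length at most $\tau/n$. Divide $[s,\tau]$ into $n$ equal parts by points $s_0,\dots,s_n$. We have $V^*_{s,\tau}\le\sum_kV^*_{s_{k-1},s_k}$. Conditioning successively at $s_{n-1},\dots,s_0$ bounds $\E_se^{\lambda V^*_{s,\tau}}$ by the $n$th power of the constant in (a).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.JN}}]
Since $\varphi_1(a)=a+1$ for $a\ge0$, the estimates \eqref{JN.exp} and \eqref{JN.kappa} are the case $q=1$ of Proposition \ref{prop.exp}.

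For \eqref{JN.tail}, take $\rho=1$. Define weights $w_0=1$ and $w_k=2^{k-1}$ for $k\ge1$, and put
\[
h_j(z)=\sum_{k=0}^jw_k(|z-k|-1).
\]
By induction, $\sum_{k\le j}w_k=2^j$ and $\sum_{k\le j}w_k(j-k)=2^j-1$. Using $|z-k|\ge z-k$, we get
\begin{equation}\label{est.h}
h_j(z)\ge2^j(z-j)-1.
\end{equation}
We also have $h_j\ge-1$. This is clear for $j=0$. For $j\ge1$, apply \eqref{est.h} to $h_{j-1}$ and use $|z-j|\ge j-z$:
\[
h_j(z)\ge2^{j-1}(z-j+1)-1+2^{j-1}(j-z-1)=-1.
\]

Let $x\ge1$, $n=\lfloor x\rfloor$ and $T=t\wedge\inf\{u\in[r,t]:|V_u-V_r|>x\}$. With $\xi$ and $M$ as in Lemma \ref{lem.level}, set
\[
H=\xi-1+\sum_{k=1}^{n-1}w_k(|\xi-k|-1)\1_{(M>k)}.
\]
The lemma gives $\E_rH\le0$. The events $\{M>k\}$ decrease in $k$, so $H=h_j(\xi)$ for a random index $j\le n-1$. Hence $H\ge-1$. On $\{V^*_{r,t}>x\}$ we have $M\ge\xi\ge x$. There $j=n-1$, and \eqref{est.h} gives $H\ge\Psi(x)-1$. Therefore
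\[
\Psi(x)\,\PP_r(V^*_{r,t}>x)-1\le\E_rH\le0.
\]
By continuity of $\Psi$, this yields \eqref{JN.tail} for $x>1$. The case $x=1$ is trivial.

Finally, $\PP_r(V^*_{r,t}\ge x)\le2^{1-x}$ for all $x\ge0$. Integration against $px^{p-1}dx$ gives \eqref{JN.p}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.sharp}}]
(i) and (ii). Write $x=n+\theta$ with $n=\lfloor x\rfloor$, and modify Example \ref{ex.walk} as follows. If $|f_n|=n$, the walk makes one last step and is then frozen. This step has length $\theta$ and points away from the origin with probability $1/(1+\theta)$. Otherwise it has length $1$ and points towards the origin. The modified process is a martingale, and $\PP(V^*_{0,\tau}\ge x)=2^{1-n}/(1+\theta)$.

We compute the seminorm of the original and the modified process together. Both are uniformly integrable martingales. Let $k\ge1$ and condition on $\cff_{t_k}$. Either the walk is frozen, so that $f_\infty=f_k$, or its $k$th step led away from the origin and it can retreat no further than $f_{k-1}$. In both cases $f_\infty-f_{k-1}$ is conditionally of one sign. Hence
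\begin{equation}\label{est.walk}
\E_{t_k}|f_\infty-f_{k-1}|=|f_k-f_{k-1}|\le1,\qquad\E_{t_{k-1}}|f_\infty-f_{k-1}|\le1,
\end{equation}
where the second bound follows from the first.

Let $S\le T$ be stopping times. On $\{t_k\le S<t_{k+1}\}$ we have $\E_S=\E_{t_k}$ and $V_{S-}\in\{f_{k-1},f_k\}$, with $f_{-1}=0$. Also $V_{\tau-}=V_\tau$. Jensen's inequality and \eqref{est.walk} give
\[
\E_S|V_T-V_{S-}|\le\E_S|V_\tau-V_{S-}|\le1.
\]
The jump at $t_1$ has size one, so $[V]_1=\kappa_{0,\tau}(V)=1$. This proves (i). For the original process and $y=\log2-\lambda>0$,
\[
\E e^{\lambda V^*_{0,\tau}}=\frac1{e^y-1}\ge\frac1y-\frac12,
\]
which proves (ii).

(iii) Write $L=\log2$ and $g(x)=x^p2^{-x}$ for $x\ge0$. Put
\[
I_p=\int_0^\infty g(x)\,dx=\frac{\Gamma(p+1)}{L^{p+1}},\qquad m_p=\max g=\Big(\frac p{eL}\Big)^p.
\]
By Stirling's formula, $m_p=o(I_p)$. Since $g$ is unimodal, Example \ref{ex.walk} gives $C_p\ge\sum_{k\ge1}g(k)\ge I_p-m_p$.

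For the upper bound, let $\rho_{r,t}(V)\le1$ and use Lemma \ref{lem.level} with $q=1$ and $T=t$. Fix $\eta\in(0,L)$, $\mu=L-\eta$ and $x\ge0$. Define an increasing bijection $Q:(0,\infty)\to\R$ by
\[
Q(u)=x+\frac{\log u}L\quad(u\le1),\qquad Q(u)=x+\frac{\log u}\mu\quad(u\ge1).
\]
Let $R>0$ and $v=Q^{-1}(M\wedge R)$. Put $a=Q(u)$ in \eqref{est.level} and integrate over $0<u<Q^{-1}(R)$. This gives
\[
\E_r\int_0^v(|\xi-Q(u)|-1)\,du\le\int_0^\infty Q(u)^-\,du=\frac{2^{-x}}L.
\]
On the other hand,
\[
\int_0^v|\xi-Q|\,du\ge\int_0^{v/2}(\xi-Q)\,du+\int_{v/2}^v(Q-\xi)\,du=\int_0^v\big(Q(u)-Q(u/2)\big)\,du.
\]
The last integrand is at least $1$ everywhere and equals $L/\mu$ for $u\ge2$. Hence $(L/\mu-1)\E_r(v-2)^+\le2^{-x}/L$. Letting $R\to\infty$, we get $\E_r(e^{\mu(M-x)}-2)^+\le2^{-x}/\eta$. Since $\PP_r(M>x)\le2^{1-x}$, it follows that
\[
\E_r\big[e^{\mu(M-x)}\1_{(M>x)}\big]\le(\eta^{-1}+4)2^{-x}.
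\]
Now use the identity $M^p=\int_0^M(p/x-\mu)x^pe^{\mu(M-x)}dx$ and the bound $p/x-\mu\le\eta+(p/x-L)^+$. As $(p/x-L)g(x)=g'(x)$, we obtain
\[
\E_rM^p\le(\eta^{-1}+4)\int_0^\infty\big(\eta g(x)+g'(x)^+\big)\,dx=(\eta^{-1}+4)(\eta I_p+m_p).
\]
Thus $\limsup_{p\to\infty}C_p/I_p\le1+4\eta$, and $\eta$ is arbitrarily small.
\end{proof}

\section{Distance to bounded processes}\label{sec:dist}

Let $\cbb$ be the set of processes $G$ with $\sup_t|G_t|\in L^\infty$. We use the convention $1/\infty=0$.

\begin{theorem}[Garnett--Jones identity]\label{thm.GJ}
Assume \eqref{H}. For every BMO process $V$ and every $q\in[1,2]$,
\begin{equation}\label{id.GJ}
\inf_{G\in\cbb}[V-G]_q=\inf_{G\in\cbb}\kappa^{(q)}_{0,\tau}(V-G)=\frac{c_q}{\lambda(V)}.
\end{equation}
The infima are unchanged if $V-G$ is required to be continuous. If $V$ is a martingale, then also
\begin{equation}\label{id.GJm}
\inf_{\psi\in L^\infty}[V-\E_\cdot\psi]_q=\frac{\gamma_q}{\lambda(V)}.
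\end{equation}
\end{theorem}

\begin{remark}
It follows that the threshold $c_q$ in Proposition \ref{prop.exp} is optimal for each $q\in[1,2]$, even among continuous processes in a Brownian filtration. Indeed, drive the walk of Example \ref{ex.walk} by the signs of the Brownian increments over the intervals $[t_{k-1},t_k]$. At any stopping time, the conditional expected number of steps made at or after that time is at most $4$. So $V$ is BMO in this filtration, and $0<\lambda(V)\le\log2$. By \eqref{id.GJ}, there are continuous processes $W=V-G$ for which $\lambda(W)[W]_q$ is arbitrarily close to $c_q$.
\end{remark}

\begin{example}\label{ex.fail}
Hypothesis \eqref{H} cannot be omitted. Let $\nu$ be a positive integer-valued random variable with $\PP(\nu\ge k)=1/k!$. Put $V_t=k\wedge\nu$ on $[t_k,t_{k+1})$ and $V_\tau=\nu$, and use the completed natural filtration. Since $\PP(\nu\ge k+j\mid\nu\ge k)\le1/j!$, the process is BMO and $\lambda(V)=\infty$.

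Let $G\in\cbb$ and $W=V-G$. The event $\{\nu\ge k\}$ is an atom of $\cff_t$ for $t\in[t_k,t_{k+1})$. On this atom $W_{t_{k+1}-}$ equals a constant $b_k$, and the sequence $b_k-k$ is bounded. Taking $S=t_k$ and deterministic $T\uparrow t_{k+1}$ gives $|b_k-b_{k-1}|\le[W]_1$. Hence $[V-G]_1\ge1$ for every $G\in\cbb$.
\end{example}

The lower bound in \eqref{id.GJm} needs the martingale counterpart of the results of Korenovskii \cite{Kor} and Slavin \cite{Sl}, whose constant is $\gamma_q$. The method of Section \ref{sec:BMO} gives a short proof.

\begin{proposition}\label{prop.mart}
If $V$ is a continuous martingale and $[V]_q\le1$ for some $q\in[1,2]$, then $\lambda(V)\ge\gamma_q$.
\end{proposition}

\begin{proof}
Fix $r\le\tau$ and $0<\lambda<\gamma_q$. Put $\xi=V_\tau-V_r$, $M=\sup_{u\in[r,\tau]}(V_u-V_r)$ and $\beta=\lambda^{1-q}\varphi_q'(-1)$. Consider
\[
\E_r\big[(|\xi-a|^q-\beta(\xi-a)-1)\1_{(M>a)}\big].
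\]
For $a>0$ this is nonpositive, by conditioning at the first passage time of $V-V_r$ above $a$, where that process equals $a$. For $a<0$ it is at most $(1+|a|)^q+|\beta a|$.

Integrate against $\lambda e^{\lambda a}da$ over $a<R$, where $R>0$. With $M_R=M\wedge R$ and $b=\lambda(\xi-M_R)$, we find that
\[
\E_r\Big[e^{\lambda M_R}\Big(\lambda^{-q}\big(\varphi_q(b)-\varphi_q'(-1)(b+1)\big)-1\Big)\Big]
\]
is bounded above by a constant depending only on $q$ and $\lambda$. By convexity, $\varphi_q(b)-\varphi_q'(-1)(b+1)\ge\gamma_q^q>\lambda^q$. Letting $R\to\infty$ bounds $\E_re^{\lambda M}$ uniformly in $r$. The same holds for $-V$, and the claim follows.
\end{proof}

The upper bounds come from the following decomposition.

\begin{proposition}\label{prop.decomp}
Assume \eqref{H}. Let $V$ be a process with $V_0=0$ and
\[
C:=\sup_{t\le\tau}\big\|\E_te^{|V_\tau-V_t|}\big\|_\infty<\infty.
\]
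Let $q\in[1,2]$, $c\in\{c_q,1\}$ and $0<\varepsilon\le1/4$. Then there is a continuous process $W$ such that
\[
\sup_t|V_t-W_t|\le1+\log(C^2/\varepsilon),\qquad
[W]_q\le\big(\varphi_q(-c)+16\varepsilon\big)^{1/q}+6\sqrt\varepsilon.
\]
If $c=1$, then $W$ is a martingale.
\end{proposition}

Logarithms of maximal functions are classical building blocks of BMO \cite{CR}, and Step 1 below can be viewed as a probabilistic form of Jones' factorization of $A_2$ weights \cite{Jo}. Up to small errors, the process $B(a_t,U_t)$ in Step 4 is a martingale of Az\'ema--Yor type \cite{AY}. The exact constant is obtained by reflecting between two barriers that are far apart, so that at any time only one of them matters.

\begin{proof}
\textit{Step 1. Construction.} Let $X_t=\E_te^{V_\tau}$ and $Y_t=\E_te^{-V_\tau}$. These martingales are continuous by \eqref{H}. We have $X_t\le Ce^{V_t}$ and $Y_t\le Ce^{-V_t}$, and $X_tY_t\ge1$ by the Cauchy--Schwarz inequality. By right-continuity, almost surely for all $t$,
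\begin{equation}\label{est.XY}
C^{-1}\le X_te^{-V_t}\le C,\qquad C^{-1}\le Y_te^{V_t}\le C.
\end{equation}
Put $\delta=\varepsilon/C$, so that $\delta^2XY\le\varepsilon^2$. The set of $a\in\R$ with $\delta(X_te^{-a}+Y_te^a)\le1$ is an interval $[\underline a_t,\overline a_t]$, where
\[
e^{\underline a_t}=\frac{1-\sqrt{1-4\delta^2X_tY_t}}{2\delta Y_t},\qquad
e^{\overline a_t}=\frac{1+\sqrt{1-4\delta^2X_tY_t}}{2\delta Y_t}.
\]
The endpoints are continuous, adapted and distinct. Also $\underline a_0\le0\le\overline a_0$, because $\delta(X_0+Y_0)\le2\varepsilon$.

Let $A=A^+-A^-$ be the reflected process given by Lemma \ref{lem.reflect}. Define
\[
K=A^++A^-,\qquad U=\delta Xe^{-A},\qquad D=\delta Ye^A,\qquad W=A+c(U-D).
\]
Then $U,D>0$, $U+D\le1$ and $UD\le\varepsilon^2$. In particular $\min(U,D)\le\varepsilon$. At the lower endpoint $U+D=1$ and $D\le U$. At the upper endpoint $U+D=1$ and $U\le D$. Therefore
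\begin{equation}\label{id.support}
1-U=D\le\varepsilon\quad dA^+\text{-a.e.},\qquad 1-D=U\le\varepsilon\quad dA^-\text{-a.e.}
\end{equation}
The inequalities $U,D\le1$ and \eqref{est.XY} give $|V-A|\le\log(C^2/\varepsilon)$. As $c\le1$ by Lemma \ref{lem.phi}, this proves the bound on $V-W$.

\textit{Step 2. The variation of $A$.} Integration by parts gives
\begin{equation}\label{id.UD}
dU=dN^U-U\,dA,\qquad dD=dN^D+D\,dA,
\end{equation}
where $N^U=\int\delta e^{-A}dX$ and $N^D=\int\delta e^AdY$ are continuous local martingales. By \eqref{id.support},
\[
(U-D)\,dA\ge(1-2\varepsilon)\,dK\ge\tfrac12\,dK.
\]
So $U+D+\int(U-D)\,dA$ is a nonnegative local martingale, and hence a supermartingale. Since $U+D\le1$, every stopping time $S\le\tau$ satisfies
\begin{equation}\label{est.K}
\E_S(K_\tau-K_S)\le2.
\end{equation}
For $J\in\{K,A^+,A^-\}$, optional projection and \eqref{est.K} give the energy inequality
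\begin{equation}\label{est.energy}
\E_S(J_\tau-J_S)^2=2\E_S\int_S^\tau(J_\tau-J_t)\,dJ_t\le4\E_S(J_\tau-J_S).
\end{equation}
By \eqref{id.UD}, $|N^U|$ and $|N^D|$ are dominated by $1+K_\tau$, so $N^U$ and $N^D$ are martingales. By \eqref{id.support}, $(1-U-D)\,dA=0$. Thus for $c=1$ we have $dW=dN^U-dN^D$, and $W$ is a martingale.

\textit{Step 3. Only one barrier matters.} Fix stopping times $S\le T\le\tau$. The relations \eqref{id.support} and \eqref{id.UD} are invariant under exchanging $(U,A^+)$ with $(D,A^-)$, and this exchange turns $W$ into $-W$. It is therefore enough to work on the $\cff_S$-measurable event $\{D_S\le U_S\}$, where $D_S\le\varepsilon$.

By \eqref{id.support}, \eqref{id.UD} and \eqref{est.K},
\[
\E_S\big[D_T+(1-\varepsilon)(A^-_T-A^-_S)\big]\le D_S+\varepsilon\E_S(A^+_T-A^+_S)\le3\varepsilon.
\]
This gives $\E_S|D_T-D_S|^2\le\E_S(D_T+D_S)\le4\varepsilon$. The same estimate with $\tau$ in place of $T$ gives $\E_S(A^-_\tau-A^-_S)\le4\varepsilon$. Then \eqref{est.energy} yields $\E_S(A^-_\tau-A^-_S)^2\le16\varepsilon$.

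For $t\ge S$ put $a_t=A^+_t-A^+_S-cU_S$, so that $a_t\ge-c$. With $\Delta=A^-_T-A^-_S+c(D_T-D_S)$, we have shown that
\begin{equation}\label{id.W}
W_T-W_S=a_T+cU_T-\Delta,\qquad(\E_S\Delta^2)^{1/2}\le6\sqrt\varepsilon.
\end{equation}

\textit{Step 4. The main term.} Write $\varphi=\varphi_q$ and $B(a,u)=(1-u)|a|^q+u\varphi(a)$. By Lemma \ref{lem.phi}, $\partial_uB=\varphi'(a)$. The function $B$ is affine in $u$, and $a_t$ is continuous and nondecreasing. So integration by parts and \eqref{id.UD} give, on $[S,\tau]$,
\[
dB(a_t,U_t)=\varphi'(a_t)\,dN^U_t+U_t\varphi'(a_t)\,dA^-_t+(1-U_t)\,q|a_t|^{q-1}\sgn(a_t)\,dA^+_t.
\]
Here the two terms $\pm U_t\varphi'(a_t)\,dA^+_t$ have cancelled.

Both $|\varphi'(a_t)|$ and $q|a_t|^{q-1}$ are at most $2(1+|a_t|)\le2(2+K_t-K_S)$. By \eqref{id.support}, \eqref{est.K} and \eqref{est.energy}, the conditional expected total variation of the last two terms is at most
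\[
2\varepsilon\,\E_S\Big[2(K_\tau-K_S)+\tfrac12(K_\tau-K_S)^2\Big]\le16\varepsilon.
\]
Since $B\ge0$, localization and Fatou's lemma give $\E_SB(a_T,U_T)\le B(-cU_S,U_S)+16\varepsilon$. The two inequalities \eqref{est.B} of Lemma \ref{lem.phi} now imply
\[
\E_S|a_T+cU_T|^q\le\varphi(-c)+16\varepsilon.
\]
Combine this with \eqref{id.W} by Minkowski's inequality, using $q\le2$. As $W_{S-}=W_S$, this is the required bound on $[W]_q$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.GJ}}]
For $G\in\cbb$ we have $\lambda(V-G)=\lambda(V)$. Proposition \ref{prop.exp}(b) therefore gives
\[
[V-G]_q\ge\kappa^{(q)}_{0,\tau}(V-G)\ge c_q/\lambda(V).
\]
If $V$ is a martingale, then $V-\E_\cdot\psi$ is a continuous martingale by \eqref{H}. Proposition \ref{prop.mart} and scaling give $[V-\E_\cdot\psi]_q\ge\gamma_q/\lambda(V)$.

For the converse, note that $\lambda(V)>0$ by Theorem \ref{thm.JN}. Let $0<\lambda<\lambda(V)$ and apply Proposition \ref{prop.decomp} to $\lambda(V-V_0)$. Then $G=V-V_0-W/\lambda$ belongs to $\cbb$, the process $V-G$ is continuous, and $[V-G]_q=[W]_q/\lambda$.

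Take $c=c_q$, for which $\varphi_q(-c)=c_q^q$ by Lemma \ref{lem.phi}. Letting $\varepsilon\downarrow0$ and then $\lambda\uparrow\lambda(V)$ proves \eqref{id.GJ}. If $V$ is a martingale, take $c=1$ instead. Then $G$ is a bounded martingale, so $G=\E_\cdot G_\tau$, and the same limits prove \eqref{id.GJm}.
\end{proof}

\section{VMO processes}\label{sec:VMO}

From now on the filtration is again arbitrary. Following \cite{Le}, a BMO process is VMO if $\kappa_{0,\tau}(V)=0$. Such a process is continuous \cite[Proposition 2.1]{Le}. For $p\ge1$, let $w_{s,t}$ be the supremum of $\sum_{[u,v]\in\pi}\rho_{u,v}(V)^p$ over the partitions $\pi$ of $[s,t]$. If $V$ is VMO and $w_{0,\tau}<\infty$, then $w$ is continuous, superadditive and zero on the diagonal \cite[Proposition 3.3]{Le}.

The next two estimates appear in \cite[Theorem 3.4 and Corollary 3.5]{Le} with the constant $22$, which we lower to $4$ and to $1$ respectively.

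\begin{corollary}
Let $V$ be VMO with $w_{0,\tau}<\infty$. Then
\begin{equation}\label{est.vmo}
\E_re^{\lambda V^*_{r,\tau}}\le2^{1+(4\lambda)^pw_{r,\tau}}\qquad\text{for all }r\le\tau\text{ and }\lambda>0.
\end{equation}
If $p=1$, then almost surely $|V_t-V_s|\le w_{s,t}$ for all $s\le t$, with equality for $V_t=t$.
\end{corollary}

\begin{proof}
Suppose that $\lambda\rho_{u,v}(V)\le1/4$. Integrating \eqref{JN.tail} with $\rho=1/(4\lambda)$ gives
\begin{align*}
\E_ue^{\lambda V^*_{u,v}}&\le e^{1/4}+\sum_{n\ge1}e^{n/4}2^{1-n}\int_0^1\frac{e^{\theta/4}}{4(1+\theta)}\,d\theta\\
&\le e^{1/4}\Big(1+2\log2\cdot\frac{e^{1/4}-1}{2-e^{1/4}}\Big)=1.990\ldots<2.
\end{align*}
The second step is Chebyshev's integral inequality for an increasing and a decreasing function. By continuity and superadditivity, $[r,\tau]$ splits into at most $1+(4\lambda)^pw_{r,\tau}$ intervals on each of which $w\le(4\lambda)^{-p}$. Successive conditioning proves \eqref{est.vmo}.

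Let $p=1$ and fix $\lambda,\eta>0$. By \eqref{est.right}, \eqref{JN.p} and the VMO property, all sufficiently short intervals $[u,v]$ satisfy
\[
\E_ue^{\lambda|V_v-V_u|}\le1+\lambda\rho_{u,v}(V)+2\sum_{k\ge2}\Big(\frac{\lambda\rho_{u,v}(V)}{\log2}\Big)^k\le e^{(1+\eta)\lambda\rho_{u,v}(V)}.
\]
Conditioning along a fine partition of $[s,t]$ and letting $\eta\downarrow0$ gives $\E e^{\lambda|V_t-V_s|}\le e^{\lambda w_{s,t}}$. Letting $\lambda\to\infty$ shows that $|V_t-V_s|\le w_{s,t}$ almost surely. By continuity, this holds for all $s\le t$ at once.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Khasminskii's lemma for signed integrands}
For $V_t=\int_0^t\beta_s\,ds$ with $\beta\ge0$, Khasminskii's lemma states that $\E e^{V_\tau}\le1/(1-\rho)$ if $\E_s(V_\tau-V_s)\le\rho<1$ for all $s$. When $\beta$ may change sign, the threshold $1$ becomes $\log2$. As in the classical lemma, only deterministic times need to be checked.

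\begin{corollary}\label{cor.Kh}
Let $V$ be a continuous process and let $r\le\tau$.
\begin{enumerate}
\item[(a)] If $0<\rho<\log2$ and $\E_s|V_\tau-V_s|\le\rho$ for all $s\in[r,\tau]$, then $\E_re^{V^*_{r,\tau}}\le1/(\log2-\rho)$. For $\rho=\log2$ the expectation can be infinite, even if $V$ has absolutely continuous paths.
\item[(b)] If $0<\rho<1$ and $\E_s|V_\tau-V_s|^2\le\rho^2$ for all $s\in[r,\tau]$, then $\E_re^{V^*_{r,\tau}}\le2/(1-\rho)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each hypothesis passes to stopping times with finitely many values. By approximation from above and Fatou's lemma, it passes to all stopping times with values in $[r,\tau]$. Now apply Proposition \ref{prop.exp}(a) with $\lambda=1$. For (b), note that $\varphi_2(\rho)-\rho^2=2(1+\rho)$.

For the endpoint case, take the walk and the filtration of Example \ref{ex.walk}. Let $\widetilde V$ vanish on $[0,t_1]$ and move linearly from $f_{k-1}$ to $f_k$ on $[t_k,t_{k+1}]$ for $k\ge1$, with $\widetilde V_\tau=f_\infty$. This process is adapted and has absolutely continuous paths. By \eqref{est.walk} and convexity, $\E_s|\widetilde V_\tau-\widetilde V_s|\le1$. Its maximum is that of the walk, so $(\log2)\widetilde V$ is the required example.
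\end{proof}

\subsection{Quadrature errors}
Let $Z$ be a Brownian motion in $\R^d$, let $f$ be a Borel function with $|f|\le1$, and put
\[
V^n_t=\int_0^t\big[f(s,Z_s)-f(s,Z_{\lfloor ns\rfloor/n})\big]\,ds,\qquad t\in[0,1].
\]
The estimate of Dareiotis and Gerencs\'er \cite[Lemma 2.1]{DG}, in the form stated in \cite[Example 1.4(b)]{Le}, gives $\E_s|V^n_1-V^n_s|^2\le\delta_n^2$ for all $s\le1$. Here $\delta_n^2=N\log(n+1)/n$ and $N$ is a constant. Corollary \ref{cor.Kh}(b) yields
\[
\E\exp\Big(\frac\lambda{\delta_n}\sup_{t\le1}|V^n_t|\Big)\le\frac2{1-\lambda}\qquad\text{for all }n\ge1\text{ and }0<\lambda<1.
\]
The moment bounds in \cite[Example 2.6(b)]{Le} give an estimate uniform in $n$ for $\lambda<1/11$.

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem.phi}
Let $q\in[1,2]$ and let $\varphi=\varphi_q$ be given by \eqref{def.phi}. Then $\varphi$ is convex and continuously differentiable, with
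\[
\varphi'(a)=\varphi(a)-|a|^q,\qquad|\varphi'(a)|\le2(1+|a|).
\]
Its minimum is attained at $-c_q$. Moreover, $0<c_q\le\gamma_q\le1$ and
\begin{equation}\label{id.cq}
\int_0^{c_q}z^{q-1}e^z\,dz=\Gamma(q).
\end{equation}
We have $c_1=\log2$, $\gamma_1=2/e$ and $c_2=\gamma_2=1$.

Let $B(a,u)=(1-u)|a|^q+u\varphi(a)$ and $c\in\{c_q,1\}$. Then for all $u\in[0,1]$ and $a\ge-c$,
\begin{equation}\label{est.B}
|a+cu|^q\le B(a,u),\qquad B(-cu,u)\le\varphi(-c).
\end{equation}
\end{lemma}

\begin{proof}
Convexity is clear. The formula $\varphi(a)=e^a\int_a^\infty|z|^qe^{-z}dz$ gives the differential equation. Differentiation under the integral in \eqref{def.phi} and Jensen's inequality give $|\varphi'(a)|\le q(1+|a|)^{q-1}\le2(1+|a|)$. The same differentiation shows that
\[
\varphi'(-m)=qe^{-m}\Big(\Gamma(q)-\int_0^mz^{q-1}e^z\,dz\Big)\qquad(m\ge0).
\]
This vanishes for exactly one $m>0$, and $-m$ minimizes $\varphi$. There $\varphi(-m)=m^q$ by the differential equation. Hence $m=c_q$, which proves \eqref{id.cq}. By H\"older's inequality, $c_q\le\gamma_q\le\gamma_2=1$. The listed values follow by direct integration.

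By Jensen's inequality, $B(a,u)\ge|a+u|^q$. This proves the first bound in \eqref{est.B} if $c=1$, and also if $a+cu\ge0$. In the remaining case $c=c_q$ and $a+cu<0$. Then $\varphi'(a)\ge0$ because $a\ge-c_q$, and so
\[
B(a,u)=|a|^q+u\varphi'(a)\ge|a|^q\ge|a+cu|^q.
\]
For the second bound, convexity gives $\varphi(-c)\ge\varphi(-cu)-c(1-u)\varphi'(-cu)$. Hence
\[
B(-cu,u)=\varphi(-cu)-(1-u)\varphi'(-cu)\le\varphi(-c)-(1-c)(1-u)\varphi'(-cu).
\]
The product $(1-c)(1-u)\varphi'(-cu)$ is zero for $c=1$ and nonnegative for $c=c_q$.
\end{proof}

The last lemma is a special case of the Skorokhod problem in a time-dependent interval \cite{BKR}. We include its short proof.

\begin{lemma}\label{lem.reflect}
Let $\underline a<\overline a$ be continuous adapted processes with $\underline a_0\le0\le\overline a_0$. There are continuous adapted nondecreasing processes $A^+,A^-$, starting from $0$, such that $A=A^+-A^-$ satisfies $\underline a\le A\le\overline a$, the measure $dA^+$ is carried by $\{A=\underline a\}$, and the measure $dA^-$ is carried by $\{A=\overline a\}$.
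\end{lemma}

\begin{proof}
Put $\sigma_0=0$ and $A_0=0$. For even $k$, set $A_t=A_{\sigma_k}\vee\max_{[\sigma_k,t]}\underline a$ up to the first time $\sigma_{k+1}\ge\sigma_k$ at which this expression equals $\overline a_t$. For odd $k$, set $A_t=A_{\sigma_k}\wedge\min_{[\sigma_k,t]}\overline a$ up to the first time $\sigma_{k+1}$ at which it equals $\underline a_t$. If there is no such time, the current formula is used up to $\tau$. The $\sigma_k$ are stopping times, and $A$ is adapted and stays between the barriers.

During a completed stage with $k\ge1$, one of the barriers oscillates by at least $\min_{[0,\tau]}(\overline a-\underline a)>0$. By uniform continuity, each path has only finitely many stages. Let $A^+$ collect the increase of $A$ in the even stages, and let $A^-$ collect its decrease in the odd stages. An increase occurs only when $A=\underline a$, and a decrease only when $A=\overline a$.
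\end{proof}

\end{document}
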